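\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Shadowing and topological stability on locally convex spaces]
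{Shadowing, localized shadowing and topological stability for operators on locally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A16, 37B65, 37B25; Secondary 46A04, 37C50.}
\keywords{Topological stability, shadowing property, generalized hyperbolicity, Fr\'echet spaces, locally convex spaces}

\begin{abstract}
We prove that every topologically stable operator on a locally convex space has the shadowing property.
This strengthens a theorem of Bernardes, Caraballo, Darji, F\'avaro and Peris, who obtained the shadowing of finite and of periodic pseudotrajectories.
On Fr\'echet spaces we characterize topological stability: it is equivalent to a linear condition that we call localized shadowing.
This condition reduces to shadowing on Banach spaces, where we recover a theorem of Dragi\v{c}evi\'c and Pituk, and also for hyperbolic operators on any Fr\'echet space.
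In general it is strictly stronger, as we show with a generalized hyperbolic operator on the space of all scalar sequences.
We deduce that every non-normable Fr\'echet space supports an invertible generalized hyperbolic operator which is not topologically stable, answering a question of Bernardes et al.
We also show that Birkhoff's translation operator is topologically stable.
\end{abstract}

\maketitle

\section{Introduction}

The {\em shadowing property} and {\em topological stability} are two ways of saying that a dynamical system tolerates small errors.
The first asks that each approximate trajectory stay close to a true one.
The second asks that each nearby homeomorphism be semiconjugate to the system by a map close to the identity.
Their connection goes back to Walters \cite{Wal78}, who showed that topological stability implies shadowing on closed manifolds of dimension at least two, and that the converse holds for expansive homeomorphisms of compact metric spaces.

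In linear dynamics, Bernardes, Caraballo, Darji, F\'avaro and Peris proved the following theorem:
\textit{on any locally convex space, a topologically stable operator has the finite shadowing property and the strict periodic shadowing property} \cite[Theorem~13]{BCDFP}.
On Banach spaces finite shadowing is equivalent to shadowing, but on Fr\'echet spaces it is strictly weaker \cite[Theorems~1 and~2]{BP}.
So this theorem gives the shadowing property in the Banach setting \cite[Corollary~15]{BCDFP} and leaves it undecided elsewhere.

For invertible operators on Banach spaces, the converse direction is now understood:
\begin{itemize}
\item \textit{Generalized hyperbolicity implies topological stability} (\cite[Corollary~27]{BCDFP}; see also Lee and Morales \cite{LM}).
\item \textit{Shadowing implies topological stability if the eigenspaces of the unimodular eigenvalues are complemented} (Messaoudi, Tofanin Neto, Saavedra and Tsokanos \cite{MTST}).
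\item \textit{Shadowing and topological stability are equivalent on every complex Banach space} (Dragi\v{c}evi\'c and Pituk \cite{DP}).
\end{itemize}
In \cite{BCDFP,DP} the semiconjugacy comes from summing an exponentially decaying Green kernel against the perturbation.
On a non-normable space a small perturbation is controlled in only one seminorm, and such a series need not converge.
Accordingly, \cite[Theorem~26]{BCDFP} treats only perturbations with bounded range.
Problem~D of \cite{BCDFP} asks whether invertible generalized hyperbolic operators are topologically stable on non-normable sequentially complete spaces, and in particular on non-normable Fr\'echet spaces.
Wu and Wang \cite{WW} recently exhibited operators with the shadowing property on $H(\C^d)$ and on $\K^\Z$.
The purpose of this paper is to determine how shadowing and topological stability are related beyond Banach spaces.

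In Section~\ref{SecShad} we prove that topological stability implies the full shadowing property on every locally convex space, with no assumption of completeness or metrizability (Theorem~\ref{TS-SP}).

Section~\ref{SecChar} contains our main result.
We introduce the {\em localized shadowing property} (Definition~\ref{LSP}) and prove that it is equivalent to topological stability on every Fr\'echet space (Theorem~\ref{Main}).
On Banach spaces it coincides with shadowing (Proposition~\ref{Banach}), so the equivalence from \cite{DP} stated above is a special case.

In Section~\ref{SecHyp} we apply this characterization.
An invertible hyperbolic operator on a Fr\'echet space is topologically stable exactly when it has the shadowing property (Theorem~\ref{Hyp}).
In contrast, there is a generalized hyperbolic operator on $\K^\N$ which has the shadowing property and is not topologically stable (Theorem~\ref{Omega}).
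Thus the theorem of Dragi\v{c}evi\'c and Pituk does not hold verbatim on Fr\'echet spaces.
We then show that Problem~D has a negative answer on {\em every} non-normable Fr\'echet space (Theorem~\ref{ProbD}), and that the translation operator on $H(\C)$ is topologically stable (Example~\ref{Birkhoff}).

Section~\ref{SecProb} lists three questions that remain.

\section{Topological stability and shadowing on locally convex spaces}\label{SecShad}

All locally convex spaces are Hausdorff and have scalar field $\K = \R$ or $\C$. We put $\N = \{1,2,\ldots\}$ and $\N_0 = \N \cup \{0\}$.
The group of linear homeomorphisms of $X$ is denoted by $GL(X)$.
By a {\em disk} we mean a closed absolutely convex neighborhood of $0$.

Fix $T \in GL(X)$. The {\em shift} and the {\em defect} of a sequence $\xi \in X^\Z$ are given by
\[
(\sigma\xi)_n := \xi_{n+1} \quad \text{and} \quad (\Delta\xi)_n := \xi_{n+1} - T\xi_n,
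\]
and $\supp \xi := \{n : \xi_n \neq 0\}$. For a disk $U$, the set of {\em $U$-pseudotrajectories} is
\[
\Sigma_U := \{\xi \in X^\Z : \Delta\xi \in U^\Z\}.
\]
A vector $x$ {\em $V$-shadows} $\xi$ if $\xi_n - T^n x \in V$ for all $n \in \Z$.
The operator $T$ has the {\em shadowing property} if for each disk $V$ there is a disk $U$ such that each $\xi \in \Sigma_U$ is $V$-shadowed by some vector.
It is {\em topologically stable} if for each disk $V$ there is a disk $U$ with the following property: whenever $S$ is a homeomorphism of $X$ and $S - T$ takes values in $U$, there is a continuous $\phi : X \to X$ such that $T \circ \phi = \phi \circ S$ and $\phi - \id$ takes values in $V$.

\begin{theorem}\label{TS-SP}
Let $X$ be a locally convex space. Every topologically stable $T \in GL(X)$ has the shadowing property.
\end{theorem}

As in \cite{Wal78,BCDFP}, we turn a pseudotrajectory into a true trajectory of a nearby homeomorphism.
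The difference is that infinitely many points must be moved at once.
In non-normable spaces we do this with shears, following Klee's method for extending homeomorphisms \cite{Klee}.
We use Dugundji's theorem \cite{Dug}: \textit{a continuous map from a closed subset of a metrizable space into a convex subset of a locally convex space extends continuously to the whole space, with values in the same convex set.}

In the next three lemmas, $X$ is non-normable and $E := \R$.
If $X$ is a Fr\'echet space, we also allow $E := \R^\N$; this case will be used in Section~\ref{SecChar}.

\begin{lemma}\label{Shear}
Let $\lambda : X \to E$ be continuous and real-linear, $\Omega \subset E$ nonempty and closed, and $C \subset X$ convex.
Let $c,c' : \Omega \to X$ be continuous maps such that $c' - c$ takes values in $C$ and $\lambda \circ c = \lambda \circ c'$ is a homeomorphism of $\Omega$ onto itself.
Then there is a homeomorphism $h$ of $X$ such that $h \circ c = c'$ and $h - \id$ takes values in $C$.
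\end{lemma}

\begin{proof}
Extend $(c'-c) \circ (\lambda \circ c)^{-1}$ to a continuous map $F : E \to C \cap \Ker \lambda$.
Then $h := \id + F \circ \lambda$ works, its inverse being $\id - F \circ \lambda$.
\end{proof}

The coordinates for the shears come from a variant of Eidelheit's construction of surjections onto $\R^\N$ \cite{Eid}.

\begin{lemma}\label{Coord}
For each disk $U$ there are continuous real-linear maps $\pi,\kappa : X \to E$ and continuous maps $s,s' : E \times E \to U$ such that
\[
(\pi,\kappa) \circ s = \id \quad \text{and} \quad (\pi T^{-1},\kappa) \circ s' = \id.
\]
\end{lemma}

\begin{proof}
Regard $X$ as a real space. A closed subspace $Y$ of finite codimension is non-normable, so $B \cap Y$ is unbounded for each disk $B$.
Since weakly bounded sets are bounded, some continuous linear functional $\lambda$ maps $B \cap Y$ onto $\R$.
Any such $\lambda$ has a continuous right inverse $\R \to B \cap Y$: choose preimages of the integers and interpolate linearly.

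Take disks $B_k$ with $B_1 \subset \frac14 U$ and $B_{k+1} \subset \frac12 B_k$, forming a base at $0$ if $X$ is a Fr\'echet space.
We choose continuous functionals $\pi_k,\kappa_k$ recursively.
Let $Y_k$ be the intersection of the kernels of $\pi_i$, $\pi_i T^{-1}$ and $\kappa_i$ for $i < k$.
Choose $\pi_k$ mapping $(B_k \cap Y_k) \cap T^{-1}(B_k \cap Y_k)$ onto $\R$.
Then both $\pi_k$ and $\pi_k T^{-1}$ map $B_k \cap Y_k$ onto $\R$.
Choose $\kappa_k$ mapping $B_k \cap Y_k \cap \Ker \pi_k \cap \Ker(\pi_k T^{-1})$ onto $\R$.

Let $(\lambda_j)_{j \in \N}$ be either $(\pi_1,\kappa_1,\pi_2,\kappa_2,\ldots)$ or $(\pi_1T^{-1},\kappa_1,\pi_2T^{-1},\kappa_2,\ldots)$.
There are continuous maps $\gamma_j : \R \to B_{\lceil j/2 \rceil}$ with $\lambda_j \circ \gamma_j = \id$ and $\lambda_i \circ \gamma_j = 0$ for $i < j$.
For $t \in \R^\N$, put
\[
x_0(t) := 0, \qquad x_j(t) := x_{j-1}(t) + \gamma_j\big(t_j - \lambda_j(x_{j-1}(t))\big).
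\]
Then $x_j(t) \in U$ depends continuously on $(t_1,\ldots,t_j)$, and $\lambda_i(x_j(t)) = t_i$ for $i \leq j$.
If $E = \R$, take $\pi := \pi_1$ and $\kappa := \kappa_1$; the two versions of $x_2$ give $s$ and $s'$.
If $E = \R^\N$, take $\pi := (\pi_k)_k$ and $\kappa := (\kappa_k)_k$. In this case $(x_j)$ converges uniformly, and the two limits give $s$ and $s'$.
\end{proof}

\begin{lemma}\label{Realize}
Let $U$ be a disk, $R$ a homeomorphism of a nonempty closed set $\Omega \subset E$, and $f : \Omega \to X$ a continuous map such that $f \circ R - T \circ f$ takes values in $U$.
Then there are a homeomorphism $S$ of $X$ and a continuous map $g : \Omega \to X$ with
\[
S \circ g = g \circ R, \qquad (g-f)(\Omega) \subset U, \qquad (S-T)(X) \subset 6U + T(U).
\]
\end{lemma}

\begin{proof}
Take $\pi,\kappa,s,s'$ from Lemma~\ref{Coord} and put $g(\omega) := f(\omega) + s(\omega - \pi f(\omega),0)$, so that $\pi \circ g = \id_\Omega$.
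Let $a := T \circ g$, $b := g \circ R$, and
\[
a'(\omega) := a(\omega) + s'(0,\omega - \kappa a(\omega)), \qquad b'(\omega) := b(\omega) + s(0,\omega - \kappa b(\omega)).
\]
Then
\[
\pi T^{-1} a = \pi T^{-1} a' = \id_\Omega, \qquad \kappa a' = \kappa b' = \id_\Omega, \qquad \pi b' = \pi b = R.
\]
The differences $a'-a$, $b'-a'$ and $b-b'$ take values in $U$, $4U + T(U)$ and $U$, respectively.
Three applications of Lemma~\ref{Shear} give a homeomorphism $h$ such that $h \circ a = b$ and $h - \id$ takes values in $6U + T(U)$.
Put $S := h \circ T$.
\end{proof}

Incomplete normed spaces need a different argument. It uses \cite[Lemma~19]{BCDFP}:
\textit{given two points of an open connected subset $C$ of a locally convex space, there is a homeomorphism of the space which maps the first to the second and fixes every point outside $C$.}

\begin{lemma}\label{Normed}
Let $X$ be an infinite-dimensional normed space, $T \in GL(X)$, $L := \max\{\|T\|,\|T^{-1}\|\}$ and $\delta > 0$.
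If $\|(\Delta\xi)_n\| \leq \delta$ for all $n$, then there are a homeomorphism $S$ of $X$ and $x_0 \in X$ with
\[
\sup_{x \in X} \|Sx - Tx\| \leq 2(L+3)\delta \quad \text{and} \quad \sup_{n \in \Z} \|S^n x_0 - \xi_n\| \leq \delta.
\]
\end{lemma}

\begin{proof}
If $F$ is a finite-dimensional subspace, there is a unit vector $e$ with $\dist(e,F) = 1$. For any $x$, one of the points $x \pm \delta e$ is then at distance at least $\delta$ from $F$.
Hence we can choose, one at a time, points $x_n$ and $c_n$ ($n \in \Z$) with
\[
\|x_n - \xi_n\| \leq \delta \quad \text{and} \quad \|c_n - \xi_{n+1}\| \leq \delta,
\]
each at distance at least $\delta$ from the span of the previously chosen points and their images under $T$ and $T^{-1}$.

Consider either of the families of segments $([Tx_n,c_n])_{n \in \Z}$ and $([c_n,x_{n+1}])_{n \in \Z}$.
Its segments have length at most $(L+2)\delta$, and each endpoint is at distance at least $\delta/L$ from the span of the earlier endpoints.
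We claim that the distances between its segments are bounded below by some $\rho \in (0,\delta]$.
Let $w$ be the difference of points on two distinct segments, with $\|w\| \leq \delta$, and let $v_1,\ldots,v_4$ be the four endpoints in the order of their choice.
Then $\|v_i - v_1\| \leq (2L+5)\delta$ and $w = \sum_{i=2}^4 t_i(v_i - v_1)$, where $|t_2| + |t_3| + |t_4| \geq 1$. For $j = 4,3,2$ we have
\[
\frac{|t_j|\,\delta}{L} \leq \Big\|\sum_{i=2}^j t_i(v_i - v_1)\Big\| \leq \|w\| + (2L+5)\delta \sum_{i > j} |t_i|.
\]
Thus each $|t_j|$ is at most $C\|w\|/\delta$, with $C$ depending only on $L$. This proves the claim.

The open $\rho/3$-neighborhoods of the segments in the family are convex, have diameter at most $(L+3)\delta$, and are at mutual distance at least $\rho/3$.
Homeomorphisms supported in them can therefore be glued into a homeomorphism of $X$.
We obtain homeomorphisms $h_1,h_2$, moving no point by more than $(L+3)\delta$, with $h_1(Tx_n) = c_n$ and $h_2(c_n) = x_{n+1}$ for all $n$.
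Put $S := h_2 \circ h_1 \circ T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TS-SP}]
The finite-dimensional case is contained in \cite[Corollary~15]{BCDFP}, so let $\dim X = \infty$.
Given a disk $V$, let $U'$ correspond to $\frac12 V$ in the definition of topological stability.
There is a disk $U$ such that each $\xi \in \Sigma_U$ admits a homeomorphism $S$ and a point $x_0$ with $(S-T)(X) \subset U'$ and $S^n x_0 - \xi_n \in \frac12 V$ for all $n$.
For normable $X$ this is Lemma~\ref{Normed}.
Otherwise, apply Lemma~\ref{Realize} with $\Omega := \Z \subset \R$, $R(n) := n+1$ and $f(n) := \xi_n$.
If $\phi$ is the semiconjugacy associated with $S$, then $T^n\phi(x_0) = \phi(S^n x_0) \in \xi_n + V$ for all $n \in \Z$.
\end{proof}

\section{A characterization of topological stability on Fr\'echet spaces}\label{SecChar}

The converse of Theorem~\ref{TS-SP} is false (Theorem~\ref{Omega}).
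The missing requirement is that, in the middle of a long stretch of zeros of the pseudotrajectory, the shadowing trajectory can be made small in any prescribed seminorm.

\begin{definition}\label{LSP}
An operator $T \in GL(X)$ has the {\em localized shadowing property} if for each disk $V$ there is a disk $U$ such that, for each disk $W$, there is $r \in \N$ with the following property:
every $\xi \in \Sigma_U$ is $V$-shadowed by a vector $x$ satisfying
\[
T^n x \in W \quad \text{whenever } \xi_{n-r} = \cdots = \xi_{n+r} = 0.
\]
\end{definition}

It is essential that $U$ does not depend on $W$, and that $r$ does not depend on $\xi$.

\begin{theorem}\label{Main}
Let $X$ be a Fr\'echet space. For $T \in GL(X)$, the following are equivalent:
\begin{itemize}
\item[\rm (i)] $T$ is topologically stable;
\item[\rm (ii)] $T$ has the localized shadowing property;
\item[\rm (iii)] for each disk $V$ there are a disk $U$ and a map $\Phi : \Sigma_U \to X$, continuous for the product topology, such that $\Phi \circ \sigma = T \circ \Phi$ and $\Phi(\xi) - \xi_0 \in V$ for all $\xi \in \Sigma_U$.
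\end{itemize}
\end{theorem}

Condition (iii) is a linear counterpart of the shift-invariant shadowing maps of Artigue \cite{Art}, who observed that such maps yield topological stability \cite[Proposition~6.11]{Art}.

We first look at (ii) on Banach spaces. The exponential weights below are used as in the construction of Green kernels in \cite{DP}.

\begin{proposition}\label{Banach}
An invertible operator on a Banach space has the localized shadowing property if and only if it has the shadowing property.
\end{proposition}

\begin{proof}
Suppose that $T$ has the shadowing property. By scaling, there is $K > 0$ such that each $y \in \ell_\infty(\Z;X)$ equals $\Delta v$ for some $v$ with $\|v\|_\infty \leq K\|y\|_\infty$.
Put $\gamma := 1 + \frac{1}{2K}$. Let $\xi \neq 0$ satisfy $\|\Delta\xi\|_\infty \leq \delta$, and define
\[
w_n := \gamma^{-\dist(n,\supp\xi)}, \qquad (\Delta_w v)_n := \frac{w_{n+1}}{w_n}\, v_{n+1} - Tv_n, \qquad y_n := \frac{(\Delta\xi)_n}{w_n}.
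\]
Then $\|y\|_\infty \leq \gamma\delta$ and $\|\Delta_w - \Delta\| \leq \frac{1}{2K}$.
Successive approximation gives $v$ with $\Delta_w v = y$ and $\|v\|_\infty \leq 2K\gamma\delta$.
The sequence $(\xi_n - w_n v_n)_n$ has zero defect, so it is the trajectory of some $x$.
We have $\|\xi_n - T^n x\| \leq 2K\gamma\delta$ for all $n$, and $\|T^n x\| \leq 2K\delta\gamma^{-r}$ if $\xi$ vanishes on $[n-r,n+r]$.
The other implication is trivial.
\end{proof}

We shall use a second topology on sequences. Let $\Sigma_U^d$ denote $\Sigma_U$ with the metrizable topology inherited from the product of {\em discrete} copies of $X$.
We say that $\xi^i \to \xi$ {\em discretely} if, for each $n$, we have $\xi^i_n = \xi_n$ for all large $i$.

\begin{proof}[Proof of {\rm (iii)} $\Rightarrow$ {\rm (i)} $\Rightarrow$ {\rm (ii)} in Theorem~\ref{Main}]
If (iii) holds and $S$ is a homeomorphism with $(S - T)(X) \subset U$, then $\phi(x) := \Phi((S^n x)_{n \in \Z})$ is the required semiconjugacy.

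Assume (i). By Theorem~\ref{TS-SP} and Proposition~\ref{Banach}, we may suppose that $X$ is non-normable.
Given $V$, let $U'$ correspond to $\frac14 V$ by topological stability. Choose a disk $U \subset \frac14 V$ with $6U + T(U) \subset U'$.
Suppose that $U$ does not satisfy Definition~\ref{LSP}.
Then there are a disk $W$ and, for each $r \in \N$, a sequence $\xi^r \in \Sigma_U$ which admits no vector $x$ as required there for $V$, $W$ and $r$.

Let $Z$ be the countable set formed by $0$ and all terms of all the $\xi^r$.
The space $\Omega := Z^\Z \cap \Sigma_U^d$ is homeomorphic to a closed subset of $\N^\Z$, hence of $\R^\N$.
Apply Lemma~\ref{Realize} with $R := \sigma$ and $f(\xi) := \xi_0$, and let $\phi$ be the semiconjugacy associated with the resulting $S$.
The continuous map $G := \phi \circ g$ satisfies $G \circ \sigma = T \circ G$ and $G(\xi) - \xi_0 \in \frac12 V$.
In particular, $G(0) \in \frac12 V$ is a fixed point of $T$.
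So $G_0 := G - G(0)$ also satisfies $G_0 \circ \sigma = T \circ G_0$, and $G_0(\xi)$ $V$-shadows $\xi$ for each $\xi \in \Omega$.

By continuity at $0$, there is $r$ such that $G_0(\xi) \in W$ whenever $\xi \in \Omega$ vanishes on $[-r,r]$.
Since $T^n G_0(\xi^r) = G_0(\sigma^n \xi^r)$, the vector $G_0(\xi^r)$ contradicts the choice of $\xi^r$.
\end{proof}

It remains to prove (ii) $\Rightarrow$ (iii). We cut a pseudotrajectory into pieces with bounded overlap and reduce the defect of each piece separately.
Localization keeps the corrections from accumulating, so all sums are finite in each coordinate.
Iterating gives a true trajectory, which depends continuously on the pseudotrajectory in the discrete sense and on an auxiliary parameter.
An averaging argument then produces $\Phi$.

In the next four lemmas, $T$ has the localized shadowing property.
For a scalar sequence $\chi$ and $v \in X^\Z$, we have
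\begin{equation}\label{Leibniz}
(\Delta(\chi v))_n = \chi_n (\Delta v)_n + (\chi_{n+1} - \chi_n)\, v_{n+1}.
\end{equation}
Let $\cF$ be the vector space of all sequences whose defect has finite support.

\begin{lemma}\label{Cut}
For each $z \in X$ and each disk $U$ there is a finitely supported $u \in X^\Z$ such that $(\Delta u)_{-1} \in z + U$ and $(\Delta u)_n \in U$ for $n \neq -1$.
\end{lemma}

\begin{proof}
Let $\xi_n := T^n z$ for $n \geq 0$ and $\xi_n := 0$ for $n < 0$. Its defect is $z$ at $-1$ and zero elsewhere.
For large $t > 0$, the sequence $\xi/t$ is $U$-shadowed by some $x$.
Then $v := (\xi_n - tT^n x)_n$ lies in $(tU)^\Z$ and $\Delta v = \Delta\xi$.
By \eqref{Leibniz} we can take $u := \chi v$, where $\chi$ is finitely supported, $\chi_{-1} = 1$ and $|\chi_{n+1} - \chi_n| \leq 1/t$ for all $n$.
\end{proof}

\begin{lemma}\label{Tail}
For each disk $V$ there is a disk $U$ such that, for each disk $W$, there is $r \in \N$ with the following property.
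For all $\xi \in \cF \cap \Sigma_U$ and $\eps \in (0,1]$ there is $\eta \in \cF \cap \Sigma_W$ such that:
\begin{itemize}
\item[\rm (a)] $\eta - \xi \in V^\Z$ and $\supp\eta \subset \supp\xi + [-r,r]$;
\item[\rm (b)] $\eta_n - \xi_n \in \eps V$ for all but finitely many $n$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \textit{The statement holds if {\rm (b)} is omitted.}

\smallskip
Apply Definition~\ref{LSP} with $W \cap T^{-1}(W)$ in place of $W$, and let $x$ be the vector associated with $\xi$.
Put $J := \supp\xi + [-r,r]$, and let $\eta_n := T^n x$ for $n \in J$ and $\eta_n := 0$ otherwise. Then (a) holds.
The defect $(\Delta\eta)_n$ vanishes unless exactly one of $n,n+1$ lies in $J$, in which case it equals $\pm T^{n+1}x \in W$.
There are only finitely many such $n$, because each far enough tail of $\xi$ is a trajectory, hence identically zero or nowhere zero.

\smallskip\noindent
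\textbf{Step 2.} \textit{The full statement holds.}

\smallskip
By Step~1, let $U_1 \subset \frac12 V$ correspond to $\frac12 V$, and let $U$ correspond to $U_1$.
Given $W$, let $r_1$ work for $\frac12 W$ in both cases, and put $r := 2r_1$.
For $\xi \in \cF \cap \Sigma_U$, Step~1 gives $\eta^0 \in \cF \cap \Sigma_{W/2}$ such that $d := \eta^0 - \xi$ lies in $U_1^\Z$ and is supported in $\supp\xi + [-r_1,r_1]$.

Choose a finitely supported $\chi : \Z \to [0,1]$, equal to $1$ on $\supp\Delta d$, with $|\chi_{n+1} - \chi_n| \leq \eps$.
By \eqref{Leibniz}, $d' := (1-\chi)d \in \cF \cap \Sigma_{\eps U_1}$.
Applying Step~1 to $d'/\eps$ and multiplying by $\eps$, we get $\eta^1 \in \cF \cap \Sigma_{W/2}$, supported in $\supp\xi + [-r,r]$, with $\eta^1 - d' \in (\frac{\eps}{2}V)^\Z$.
Put $\eta := \eta^0 - \eta^1$. Since $\eta - \xi = \chi d + (d' - \eta^1)$, both (a) and (b) hold.
\end{proof}

A {\em $U$-piece} is a triple $(\zeta,\alpha,\beta)$, where $\alpha < \beta$ belong to $\Z \cup \{\pm\infty\}$ and are not both infinite, $\zeta \in \Sigma_U$, and $\supp\zeta \subset (\alpha,\beta)$.
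Pieces $(\zeta^i,\alpha^i,\beta^i)$ {\em converge} to a piece $(\zeta,\alpha,\beta)$ if $\zeta^i \to \zeta$ discretely, $\alpha^i \to \alpha$ and $\beta^i \to \beta$.

\begin{lemma}\label{Pieces}
For each disk $V$ there is a disk $U$ such that, for each disk $W$, there are $r \in \N$ and a map $\Lambda$ from the set of $U$-pieces into $\Sigma_{5W}$ satisfying:
\begin{itemize}
\item[\rm (a)] $\Lambda(\zeta,\alpha,\beta) - \zeta \in (7V)^\Z$ and $\supp\Lambda(\zeta,\alpha,\beta) \subset (\alpha - r,\beta + r)$;
\item[\rm (b)] $\Lambda(\sigma\zeta,\alpha-1,\beta-1) = \sigma\Lambda(\zeta,\alpha,\beta)$;
\item[\rm (c)] if $P^i \to P$, then $\Lambda(P^i) \to \Lambda(P)$ discretely.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $U$ so that $3U$ corresponds to $V$ in Lemma~\ref{Tail}, and let $r$ correspond to $W$.
For $k \in \N_0$ and each $\delta \in \cF \cap \Sigma_{3U}$ that vanishes on a half-line, fix a sequence $R_k(\delta)$ given by that lemma with $\eps = 2^{-k}$.
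Necessarily $R_k(0) = 0$. No other such $\delta$ is periodic, so by choosing once in each shift orbit we can arrange that $R_k(\sigma\delta) = \sigma R_k(\delta)$.

For each $z \in X$ we fix a {\em future} $(z_n)_{n \geq 0}$, with $z_0 = z$ and $z_{n+1} - Tz_n \in U$, as follows.
If there is such a sequence which is eventually zero, we choose one, taking the zero sequence when $z = 0$.
Otherwise we take $z_n := T^n z$. A {\em past} $(z_n)_{n \leq 0}$ is fixed by the same rule.

\smallskip\noindent
\textbf{Step 1.} \textit{Correcting a piece from a finite endpoint.}

\smallskip
Let $(\zeta,\alpha,\beta)$ be a $U$-piece with $\alpha$ finite.
For $m \geq \alpha$, let $\zeta^{[m]}$ agree with $\zeta$ up to time $m$ and then follow the future of $\zeta_m$.
Thus $\zeta^{[m]} \in \cF \cap \Sigma_U$ and $\zeta^{[\alpha]} = 0$.
Put $m_0 := \alpha$ and $m_1 := \alpha + 1$. For $k \geq 1$, once $m_k$ is defined, let
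\[
\delta_k := \zeta^{[m_k]} - \zeta^{[m_{k-1}]} \quad \text{and} \quad \eta_k := R_k(\delta_k).
\]
Let $m_{k+1}$ be the least integer greater than $m_k$ such that, for all $n \geq m_{k+1} - r$,
\begin{equation}\label{Quiet}
(\Delta\eta_k)_n = 0 \quad \text{and} \quad (\eta_k - \delta_k)_n \in 2^{-k}V,
\end{equation}
and also $\zeta^{[m_k]}_n = 0$ in case $\zeta^{[m_k]}$ has finite support.
Observe that $m_1,\ldots,m_{k+1}$ and $\eta_1,\ldots,\eta_k$ are determined by $\alpha$ and the restriction of $\zeta$ to $(-\infty,m_k]$.

The sequence $\delta_k$ vanishes on $(-\infty,m_{k-1}]$, so $\eta_k$ vanishes on $(-\infty,m_{k-1} - r]$.
Hence \eqref{Quiet} holds for all $n$ outside $[m_{k-1} - r,m_{k+1} - r)$.
Each integer lies in at most two of these intervals. Therefore, for $K \in \N_0 \cup \{\infty\}$,
\begin{equation}\label{Partial}
\Lambda_K := \sum_{k=1}^K \eta_k \in \Sigma_{2W} \quad \text{and} \quad \Lambda_K - \zeta^{[m_K]} \in (3V)^\Z.
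\end{equation}
Here the sum is finite in each coordinate, and $\zeta^{[m_\infty]}$ means $\zeta$.

If $\beta$ is finite, the mirror construction with pasts gives integers $\beta = m'_0 > m'_1 > \cdots$, sequences $\tilde\zeta^{[m'_k]}$ agreeing with $\zeta$ on $[m'_k,\infty)$, and sums $\Lambda'_K$ satisfying the analogue of \eqref{Partial}.

\smallskip\noindent
\textbf{Step 2.} \textit{Definition of $\Lambda$.}

\smallskip
Put $\Lambda(\zeta,\alpha,\infty) := \Lambda_\infty$ and $\Lambda(\zeta,-\infty,\beta) := \Lambda'_\infty$.
Now let $\alpha$ and $\beta$ be finite, and put $\mu := (\alpha+\beta)/2$.
Since $\zeta$ itself joins each of its terms to $0$ in both directions, all the futures and pasts involved are eventually zero.

Let $K$ be the largest $k \geq 1$ with $m_{k+1} \leq \mu$, or $K := 0$ if there is none.
For $k \leq K$, the sequence $\zeta^{[m_k]}$ vanishes on $[\mu,\infty)$. Hence $\supp\Lambda_K \subset (\alpha - r,\mu + r)$.
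Define $K'$ symmetrically, so that $\tilde\zeta^{[m'_{K'}]}$ vanishes on $(-\infty,\mu]$ and $\supp\Lambda'_{K'} \subset (\mu - r,\beta + r)$.
The remainder
\[
\delta := \zeta - \zeta^{[m_K]} - \tilde\zeta^{[m'_{K'}]}
\]
belongs to $\Sigma_{3U}$ and is supported in $(m_K,m'_{K'})$. We put
\[
\Lambda(\zeta,\alpha,\beta) := \Lambda_K + \Lambda'_{K'} + R_0(\delta).
\]
By \eqref{Partial}, $\Lambda$ takes values in $\Sigma_{5W}$ and satisfies (a). Every choice commutes with the shift, which gives (b).

\smallskip\noindent
\textbf{Step 3.} \textit{Proof of {\rm (c)}.}

\smallskip
Let $P^i = (\zeta^i,\alpha^i,\beta^i) \to P = (\zeta,\alpha,\beta)$. If $\alpha$ and $\beta$ are finite, then $P^i = P$ for large $i$.
By symmetry, it remains to treat $\beta = \infty$. Fix $k$.
For large $i$, the pieces $P^i$ and $P$ have the same $m_0,\ldots,m_{k+1}$ and $\eta_1,\ldots,\eta_k$, and $(\alpha + \beta^i)/2 \geq m_{k+1}$.
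So $\eta_1,\ldots,\eta_k$ occur as summands in both $\Lambda(P^i)$ and $\Lambda(P)$, and all the other summands vanish on $(-\infty,m_k - r]$.
Since $m_k \to \infty$, (c) follows.
\end{proof}

To choose the cutting times we use markers, a standard device of symbolic dynamics (compare \cite{Kri}).
Ties are broken by a parameter in the compact group
\[
\Theta := \prod_{m \in \N} \Z/m\Z.
\]
For $\theta \in \Theta$, we write $\theta + 1$ for the result of adding $1$ to every coordinate.

\begin{lemma}\label{Improve}
For each disk $V$ there is a disk $U$ such that, for each disk $W$, there is a continuous map $\Gamma : \Sigma_U^d \times \Theta \to \Sigma_W^d$ with
\[
\Gamma(\sigma\xi,\theta+1) = \sigma\Gamma(\xi,\theta) \quad \text{and} \quad \Gamma(\xi,\theta) - \xi \in V^\Z \quad \text{for all } \xi,\theta.
\]
\end{lemma}

\begin{proof}
It suffices to obtain the conclusion with $14V$ and $10W$ in place of $V$ and $W$.
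Choose $U$ so that $4U$ corresponds to $V$ in Lemma~\ref{Pieces}, and let $r$ and $\Lambda$ correspond to $W$.
For each $z \in X$, fix $u(z)$ as in Lemma~\ref{Cut} and an integer $\ell(z) > r$ with $\supp u(z) \subset (-\ell(z),\ell(z))$.
Let $(\xi,\theta) \in \Sigma_U \times \Theta$ and write $\ell_n := \ell(\xi_n)$.

\smallskip\noindent
\textbf{Step 1.} \textit{The cutting times.}

\smallskip
Let $j_n \in \{0,\ldots,4\ell_n - 1\}$ represent $\theta_{4\ell_n} + n$ modulo $4\ell_n$.
Order the pairs $\rho_n := (\ell_n,j_n)$ lexicographically, and put
\[
A := \{a \in \Z : \rho_a < \rho_n \text{ whenever } 0 < |n-a| < 4\ell_a\}.
\]
The equality $\rho_n = \rho_a$ forces $n \equiv a \pmod{4\ell_a}$.
So any $a$ at which $\rho$ attains its minimum lies in $A$, and $A \neq \emptyset$.
If $a,b \in A$ are distinct, say with $\rho_a \leq \rho_b$, the condition $b \in A$ gives
\begin{equation}\label{Sep}
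|a - b| \geq 4\max\{\ell_a,\ell_b\}.
\end{equation}
The set $A$ divides $\Z$ into intervals $[a,b)$, which we call {\em gaps}.
Here $a,b$ are consecutive elements of $A$, or $a = -\infty$ and $b = \min A$, or $a = \max A$ and $b = \infty$.

\smallskip\noindent
\textbf{Step 2.} \textit{Definition of $\Gamma$.}

\smallskip
For $a \in A$, put
\[
\xi^{(a)} := \mathbf{1}_{(-\infty,a)}\,\xi + \sigma^{-a}u(\xi_a).
\]
The defect of the first summand at $a-1$ is $(\Delta\xi)_{a-1} - \xi_a$, and that of the second lies in $\xi_a + U$. It follows that $\xi^{(a)} \in \Sigma_{2U}$.
Moreover, $\xi^{(a)}$ equals $\xi$ on $(-\infty,a-\ell_a]$ and vanishes on $[a+\ell_a,\infty)$.
Set $\xi^{(-\infty)} := 0$, $\xi^{(\infty)} := \xi$ and $\ell_{\pm\infty} := 0$. By \eqref{Sep}, each gap $[a,b)$ gives a $4U$-piece
\[
P_{a,b} := \big(\xi^{(b)} - \xi^{(a)},\ a - \ell_a,\ b + \ell_b\big).
\]
Also by \eqref{Sep}, $a + \ell_a \to -\infty$ if $a \to -\infty$ in $A$, and $b - \ell_b \to \infty$ if $b \to \infty$ in $A$.
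So the sum of $\xi^{(b)} - \xi^{(a)}$ over all gaps telescopes to $\xi$. Define
\[
\Gamma(\xi,\theta) := \sum_{\text{gaps } [a,b)} \Lambda(P_{a,b}).
\]
The sequences $\xi^{(b)} - \xi^{(a)}$, $\Lambda(P_{a,b})$ and $\Delta\Lambda(P_{a,b})$ are supported in $(a - 2\ell_a,b + 2\ell_b)$.
By \eqref{Sep}, these intervals are disjoint for non-adjacent gaps, so each integer lies in at most two of them.
Hence $\Gamma(\xi,\theta) \in \Sigma_{10W}$ and $\Gamma(\xi,\theta) - \xi \in (14V)^\Z$.
Replacing $(\xi,\theta)$ by $(\sigma\xi,\theta+1)$ replaces $\rho_n$ by $\rho_{n+1}$ and $A$ by $A - 1$.
The equivariance of $\Gamma$ thus follows from Lemma~\ref{Pieces}(b).

\smallskip\noindent
\textbf{Step 3.} \textit{$\Gamma$ is continuous.}

\smallskip
Let $(\xi^i,\theta^i) \to (\xi,\theta)$ in $\Sigma_U^d \times \Theta$, and mark the objects built from $(\xi^i,\theta^i)$ with a superscript $i$.
For each $n$ we have $\rho^i_n = \rho_n$ for large $i$. Hence $A^i$ eventually agrees with $A$ on each finite set.
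So, for each gap $[a,b)$ of $A$, there are gaps $[a^i,b^i)$ of $A^i$ with $a^i \to a$ and $b^i \to b$.
If $b = \infty$, then $a$ is finite, and for large $i$ \eqref{Sep} gives
\begin{equation}\label{Escape}
b^i - 2\ell^i_{b^i} \geq (a + b^i)/2 \to \infty.
\end{equation}
The case $a = -\infty$ is symmetric. It follows in all cases that $P^i_{a^i,b^i} \to P_{a,b}$, and so $\Lambda(P^i_{a^i,b^i}) \to \Lambda(P_{a,b})$ discretely.

Fix $n \in [a,b)$. For large $i$, only $[a^i,b^i)$ and its neighbors can contribute to $\Gamma(\xi^i,\theta^i)_n$.
If $b$ is finite, the piece of the right neighbor converges to the piece of the right neighbor of $[a,b)$.
If $b = \infty$, then by \eqref{Escape} a right neighbor eventually contributes nothing at $n$.
The same holds on the left. Thus $\Gamma(\xi^i,\theta^i)_n = \Gamma(\xi,\theta)_n$ for large $i$.
\end{proof}

The last step passes from a zero-dimensional space to a general one by integration.
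It is an equivariant form of Milutin's averaging, which was applied to continuous selections in \cite{RSS}.

\begin{proof}[Proof of {\rm (ii)} $\Rightarrow$ {\rm (iii)} in Theorem~\ref{Main}]
Given $V$, choose a base of disks $(V_k)_{k \in \N}$ with $3V_1 \subset V$ and $V_{k+1} \subset \frac12 V_k$.
Let $U_k \subset V_k$ correspond to $V_k$ in Lemma~\ref{Improve}, and let $\Gamma_k : \Sigma^d_{U_k} \times \Theta \to \Sigma^d_{U_{k+1}}$ be the map obtained for $W = U_{k+1}$.
For $(\zeta,\theta) \in \Sigma^d_{U_1} \times \Theta$, put $\zeta^1 := \zeta$ and $\zeta^{k+1} := \Gamma_k(\zeta^k,\theta)$.
Since $\zeta^{k+1} - \zeta^k \in V_k^\Z$, the limit
\[
\Psi(\zeta,\theta) := \lim_{k \to \infty} \zeta^k_0
\]
exists uniformly. So $\Psi : \Sigma^d_{U_1} \times \Theta \to X$ is continuous. As $\zeta^k_1 - T\zeta^k_0 \in V_k$, we get
\begin{equation}\label{Psi}
\Psi(\sigma\zeta,\theta+1) = T\Psi(\zeta,\theta) \quad \text{and} \quad \Psi(\zeta,\theta) - \zeta_0 \in 2V_1.
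\end{equation}

Choose a disk $U$ with $2U + T(U) \subset U_1$, and a locally finite continuous partition of unity $(\psi_z)_{z \in X}$ on $X$ such that $\psi_z$ vanishes outside $z + U$.
For $x \in X$, let $\nu_x$ be the finitely supported probability measure that gives mass $\psi_z(x)$ to $z$.
For $\xi \in \Sigma_U$, let $\mu_\xi$ be the product of the measures $\nu_{\xi_n}$ ($n \in \Z$) and the Haar probability measure of $\Theta$.
Every $(\zeta,\theta)$ in the product of their supports satisfies $\zeta - \xi \in U^\Z$.
So $\mu_\xi$ is carried by a compact subset of $\Sigma^d_{U_1} \times \Theta$. Since $X$ is a Fr\'echet space, we can define
\[
\Phi(\xi) := \int \Psi \, d\mu_\xi \in X.
\]
The map $(\zeta,\theta) \mapsto (\sigma\zeta,\theta+1)$ carries $\mu_\xi$ to $\mu_{\sigma\xi}$.
By \eqref{Psi}, $\Phi(\sigma\xi) = T\Phi(\xi)$ and $\Phi(\xi) - \xi_0 \in 3V_1 \subset V$.

Finally, let $\xi^i \to \xi$ in the product topology of $\Sigma_U$.
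For each $n$, the set $Z_n$ of those $z$ for which $\psi_z$ is not identically zero on the compact set $\{\xi_n,\xi^1_n,\xi^2_n,\ldots\}$ is finite.
Thus $\mu_\xi$ and all the $\mu_{\xi^i}$ are carried by the compact set $\big(\Sigma^d_{U_1} \cap \prod_n Z_n\big) \times \Theta$.
On this set, $\Psi$ is a uniform limit of functions that depend on finitely many coordinates.
The integrals of each such function converge, because the $\psi_z$ are continuous. Hence $\Phi(\xi^i) \to \Phi(\xi)$.
\end{proof}

\section{Generalized hyperbolicity and stability on Fr\'echet spaces}\label{SecHyp}

Following \cite[Definition~1]{BCDFP}, we call $T \in GL(X)$ {\em generalized hyperbolic} if $X$ is a topological direct sum $M \oplus N$ with $T(M) \subset M$ and $T^{-1}(N) \subset N$, and each continuous seminorm $p$ admits a continuous seminorm $q$ and $t \in (0,1)$ such that
\begin{equation}\label{GH}
p(T^n y) \leq t^n q(y) \quad \text{and} \quad p(T^{-n}z) \leq t^n q(z) \qquad (y \in M,\ z \in N,\ n \in \N_0).
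\end{equation}
If $M$ and $N$ are both $T$-invariant, then $T$ is {\em hyperbolic}; in this case $T(M) = M$ and $T(N) = N$.

Shadowing and localized shadowing both pass from $T$ to $T^{-1}$, by reversing time.
Each holds for a direct sum $T_1 \oplus T_2$ if and only if it holds for $T_1$ and $T_2$, as one sees by applying the projections.

\begin{theorem}\label{Hyp}
An invertible hyperbolic operator on a Fr\'echet space is topologically stable if and only if it has the shadowing property.
\end{theorem}

\begin{proof}
By Theorems~\ref{TS-SP} and~\ref{Main}, we must show that shadowing implies localized shadowing.
By the remarks above, we may assume that $X = M$.
Replacing a continuous seminorm $p$ by $\sup_{n \geq 0} t^{-n} p \circ T^n$, with $t$ as in \eqref{GH}, we see that it suffices to consider $V = \{p \leq 2\}$, where $p \circ T \leq t\,p$.
Choose a continuous seminorm $q \geq p/(1-t)$ such that, for $U := \{q \leq 1\}$, every element of $\Sigma_U$ is $V$-shadowed. Define
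\begin{align*}
\mathcal{E} &:= \big\{\xi \in X^\Z : \xi_n = 0 \text{ for } n \geq 0, \ \sup\nolimits_n q((\Delta\xi)_n) < \infty\big\},\\
\mathcal{G} &:= \big\{(\xi,x) \in \mathcal{E} \times X : \sup\nolimits_n p(\xi_n - T^n x) < \infty\big\}.
\end{align*}
Endow each with the product topology together with the displayed supremum as an additional seminorm.
These are Fr\'echet spaces, since the suprema are lower semicontinuous.
By shadowing and scaling, the projection $\mathcal{G} \to \mathcal{E}$ is onto, hence open.

Let $W$ be a disk. By \eqref{GH}, there is a disk $W'$ such that, for each $C > 0$, we have $T^n(CW') \subset W$ for all large $n$.
By openness, there are $C > 0$ and $r_0 \in \N$ such that each $\xi \in \Sigma_U$ vanishing on $[-r_0,\infty)$ admits $x \in CW'$ with $(\xi,x) \in \mathcal{G}$.
The finite number $d := \sup_n p(\xi_n - T^n x)$ satisfies $d \leq td + (1-t)$, so $d \leq 1$.
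After a translation of time, we obtain $r \in \N$ with the following property:
\begin{itemize}
\item[$(*)$] if $\xi \in \Sigma_U$ vanishes on $[m,\infty)$, there is $x$ with $p(\xi_n - T^n x) \leq 1$ for all $n$ and $T^n x \in W$ for all $n \geq m + r$.
\end{itemize}

Now let $\xi \in \Sigma_U$ be arbitrary. Note that $\xi_m = 0$ implies $p(\xi_n) \leq 1$ for all $n \geq m$.
If $\xi$ has no zero term, any vector that $V$-shadows it satisfies Definition~\ref{LSP}.
If its set of zeros is unbounded below, take $x = 0$.
Otherwise, let $m$ be its first zero and apply $(*)$ to $\mathbf{1}_{(-\infty,m)}\,\xi \in \Sigma_U$.
The resulting $x$ $V$-shadows $\xi$. If $\xi$ vanishes on $[n-r,n+r]$, then $n \geq m + r$ and $T^n x \in W$.
\end{proof}

\begin{example}
Let $0 < |c| < 1$ and let $A$ be an invertible complex $d \times d$ matrix of spectral radius less than $1$.
Wu and Wang \cite{WW} proved that the operator $Tf(z) := c f(Az)$ on $H(\C^d)$ has the shadowing property.
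Since the powers $A^n$ ($n \geq 0$) are bounded, $T$ is hyperbolic with $N = \{0\}$. By Theorem~\ref{Hyp}, it is topologically stable.
\end{example}

Theorem~\ref{Hyp} does not extend to generalized hyperbolic operators.

\begin{theorem}\label{Omega}
There is an invertible generalized hyperbolic operator on $\K^\N$ which has the shadowing property and is not topologically stable.
\end{theorem}

This operator also has the strict periodic shadowing property, as does every generalized hyperbolic operator on a sequentially complete space \cite[Theorem~2]{BCDFP}.
So the necessary conditions in Theorem~\ref{TS-SP} and \cite[Theorem~13]{BCDFP}, even taken together, are not sufficient.

\begin{proof}
Let $B$ be the backward shift on $\K^\Z$, let $(e_n)_{n \in \Z}$ be the canonical vectors, and put $Q := B - \frac12 I$. Define
\[
X := \{(x^k)_{k \geq 0} \in (\K^\Z)^{\N_0} : x^k = Qx^{k+1} \text{ for all } k\}, \qquad T((x^k)_k) := (Bx^k)_k.
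\]
The relation $x^{k+1}_{n+1} = \frac12 x^{k+1}_n + x^k_n$ determines $x^{k+1}$ from $x^k$ and an arbitrary value $x^{k+1}_0$.
Hence $x \mapsto (x^0,x^1_0,x^2_0,\ldots)$ is an isomorphism of $X$ onto $\K^\Z \times \K^\N \cong \K^\N$, and each map $x \mapsto x^k$ is onto $\K^\Z$.
The disks
\[
U_{k,m,\delta} := \{x \in X : |x^k_j| \leq \delta \text{ for } |j| \leq m\}
\]
form a base at $0$. Clearly $T \in GL(X)$.

\smallskip\noindent
\textbf{Step 1.} \textit{$T$ is generalized hyperbolic.}

\smallskip
Let $M := \{x : x^0_n = 0 \text{ for } n \geq 0\}$ and $N := \{x : x^k_n = 0 \text{ for } k \geq 0,\ n < 0\}$.
Then $T(M) \subset M$ and $T^{-1}(N) \subset N$.
In the coordinates above, $N$ is given by $x^0_n = 0$ for $n < 0$ and $x^k_0 = 0$ for $k \geq 1$. So $X = M \oplus N$ topologically.
For $x \in N$, we have $(T^{-n}x)^k_j = 0$ whenever $n > j$.
For $x \in M$, the sequence $Q^k x^k$ vanishes on $\N_0$, so $2^n x^k_n$ is a polynomial in $n \geq 0$ of degree less than $k$. Thus
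\[
|x^k_n| \leq C_k \big(\tfrac34\big)^n \max_{0 \leq j \leq k} |x^k_j| \qquad (n \geq 0),
\]
with $C_k$ depending only on $k$. These two facts give \eqref{GH}.

\smallskip\noindent
\textbf{Step 2.} \textit{$T$ has the shadowing property.}

\smallskip
We argue as for shifts on $\K^\Z$ in \cite{WW}.
Let $\xi$ be a $U_{k,m,\delta}$-pseudotrajectory and choose $x \in X$ with $x^k_n = (\xi_n)^k_0$ for all $n$.
For $|j| \leq m$, a telescoping sum gives
\[
|(T^n x - \xi_n)^k_j| = |(\xi_{n+j})^k_0 - (\xi_n)^k_j| \leq m\delta.
\]

\noindent
\textbf{Step 3.} \textit{$T$ is not topologically stable.}

\smallskip
Otherwise, Theorem~\ref{Main} gives $U$ as in Definition~\ref{LSP} for $V := \{x : |x^0_0| \leq 1\}$.
We may assume that $U = U_{k,m,\delta}$ with $m \geq k$. Let $r$ correspond to $W := \{x : |x^{k+1}_0| \leq 1\}$.
Choose $z \in X$ with $z^k = e_0$, and put $\xi_n := T^n z$ for $|n| \leq m+1$ and $\xi_n := 0$ otherwise.
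The only nonzero terms of $\Delta\xi$ are $T^{-m-1}z$ and $-T^{m+2}z$, whose $k$-th components are $e_{m+1}$ and $-e_{-m-2}$.
Hence $s\xi \in \Sigma_U$ for every $s > 0$. Moreover, $(\xi_n)^0_0 = (Q^k e_0)_n$ for all $n$, since $Q^k e_0$ is supported in $[-k,0]$.

Put $L := m + r + 1$. For each $s > 0$ we obtain $y \in X$ with
\[
\|Q^{k+1}y^{k+1} - sQ^k e_0\|_\infty \leq 1 \quad \text{and} \quad |y^{k+1}_n| \leq 1 \ \text{ for } |n| > L.
\]
So $v_s := s^{-1}\mathbf{1}_{[-L,L]}\,y^{k+1}$ satisfies $\|Q^{k+1}v_s - Q^k e_0\|_\infty \leq (1 + (3/2)^{k+1})/s$.
Let $s \to \infty$. Since finite-dimensional subspaces of $\ell_\infty(\Z)$ are closed, there is $v$ supported in $[-L,L]$ with $Q^{k+1}v = Q^k e_0$.
As $Q$ is injective on finitely supported sequences, $Qv = e_0$.
This is impossible, because $\sum_n 2^n (Qv)_n = 0$ for every finitely supported $v$.
\end{proof}

We can now answer \cite[Problem~D]{BCDFP} for each Fr\'echet space.

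\begin{theorem}\label{ProbD}
A Fr\'echet space $X$ is normable if and only if every invertible generalized hyperbolic operator on $X$ is topologically stable.
\end{theorem}

\begin{proof}
The normable case is \cite[Corollary~27]{BCDFP}. Conversely, assume that all these operators are topologically stable. By Theorem~\ref{Main}, they have the localized shadowing property.

Bessaga and Pe{\l}czy\'nski \cite{BeP} proved that \textit{a Fr\'echet space without a continuous norm is isomorphic to $\K^\N \times X_0$ for some Fr\'echet space $X_0$.}
On such a space, the direct sum of the operator in Theorem~\ref{Omega} and $\frac12 I_{X_0}$ is generalized hyperbolic and fails localized shadowing.
Hence $X$ has a continuous norm $p$.

Apply Definition~\ref{LSP} to $T := \frac12 I$ and $V := \{p \leq 1\}$ to obtain $U$. Let $W$ be any disk, with corresponding integer $r$.
For $y \in U$, put $\xi_n := 2^{-n}y$ for $n < 0$ and $\xi_n := 0$ for $n \geq 0$. Then $\xi \in \Sigma_U$.
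Since $p$ is a norm, the only vector that can $V$-shadow $\xi$ is $y$. Hence $2^{-r}y = T^r y \in W$.
So $U \subset 2^r W$. Thus $U$ is a bounded neighborhood of $0$, and $X$ is normable.
\end{proof}

We end with a classical operator for which Definition~\ref{LSP} can be checked directly, without any splitting.
We need Arakelian's theorem (see \cite{RR}): \textit{if $H \subset \C$ is closed and its complement in the Riemann sphere is connected and locally connected at $\infty$, then every function holomorphic near $H$ is a uniform limit on $H$ of entire functions.}

\begin{example}\label{Birkhoff}
Birkhoff's operator $Tf(z) := f(z+1)$ on $H(\C)$ is topologically stable.

For $R \in \N$, let $K_R := \{z : |\re z| \leq R,\ |\im z| \leq R\}$.
Let $V := \{f : |f| \leq 1 \text{ on } K_R\}$ and $U := \{f : |f| \leq \delta \text{ on } K_{R+1}\}$, with $\delta$ to be fixed below.
Fix a smooth $\chi \geq 0$ supported in $(-1,1)$ whose integer translates add up to $1$. For $\xi \in \Sigma_U$, put
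\[
F_n(z) := \xi_n(z-n) \quad \text{and} \quad F(z) := \sum_{n \in \Z} \chi(\re z - n)F_n(z).
\]
We have $|F_{n+1} - F_n| \leq \delta$ on $n + 1 + K_{R+1}$.
Hence $|F - F_n| \leq R\delta$ on $n + K_R$, and $|\bar\partial F| \leq \|\chi'\|_\infty\,\delta$ on the strip $\Pi := \{|\im z| < R+1\}$.
Since $e^{-z^2}/(\pi z)$ is a fundamental solution of $\bar\partial$, the continuous function
\[
u(z) := \frac1\pi \int_\Pi \frac{e^{-(z-w)^2}}{z-w}\, \bar\partial F(w)\, dA(w)
\]
satisfies $\bar\partial u = \mathbf{1}_\Pi\,\bar\partial F$ in the sense of distributions. Also $|u| \leq C_R\,\delta$ on $\Pi$, where $C_R$ depends only on $R$ and $\chi$.
Thus $G := F - u$ is holomorphic on $\Pi$ and on the interior of $\{F = 0\}$. Fix $\delta := 1/(R + C_R + 1)$.

Let $W := \{f : |f| \leq \eps \text{ on } K_{R'}\}$, with $R' \geq R$.
If $\xi$ vanishes on $[n-r,n+r]$, then $F(z) = 0$ for $|\re z - n| \leq r$.
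By the Gaussian decay of the kernel, we can choose $r > R'$, independently of $\xi$, so that $|G| \leq \eps/2$ on $n + K_{R'}$ for all such $n$.
Let $H$ be the union of these squares and the strip $\{|\im z| \leq R\}$.
Then $G$ is holomorphic near the closed set $H$.
The set $H$ lies in a horizontal strip and meets each vertical line in a segment symmetric about $\R$, so Arakelian's theorem applies.
Take an entire $f$ with $|f - G| \leq \min\{\delta,\eps/2\}$ on $H$.
Then $f$ $V$-shadows $\xi$, and $T^n f \in W$ whenever $\xi$ vanishes on $[n-r,n+r]$. By Theorem~\ref{Main}, $T$ is topologically stable.
\end{example}

\section{Some open problems}\label{SecProb}

Theorem~\ref{TS-SP} holds on all locally convex spaces, whereas both directions of the equivalence (i) $\Leftrightarrow$ (ii) in Theorem~\ref{Main} use metrizability.

\medskip\noindent
\textbf{Problem A.} Are topological stability and localized shadowing equivalent on every complete locally convex space?

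\medskip
The space in Theorem~\ref{Omega} has no continuous norm.

\medskip\noindent
\textbf{Problem B.} Does shadowing imply topological stability on Fr\'echet spaces with a continuous norm, for instance on $H(\C)$?

\medskip
Theorem~\ref{Main} turns the last question into a linear one.

\medskip\noindent
\textbf{Problem C.} Which invertible weighted shifts on K\"othe echelon spaces are topologically stable?

\begin{thebibliography}{99}

\bibitem{Art} A. Artigue, \textit{Shadowing maps}, arXiv:2504.00171 (2025).

\bibitem{BCDFP} N. C. Bernardes Jr., B. M. Caraballo, U. B. Darji, V. V. F\'avaro and A. Peris,
\textit{Generalized hyperbolicity, stability and expansivity for operators on locally convex spaces},
J. Funct.\ Anal.\ \textbf{288} (2025), no.\ 2, Paper No.\ 110696. Results are numbered as in arXiv:2403.02843.

\bibitem{BP} N. C. Bernardes Jr.\ and A. Peris,
\textit{On shadowing and chain recurrence in linear dynamics}, Adv.\ Math.\ \textbf{441} (2024), Paper No.\ 109539.

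\bibitem{BeP} C. Bessaga and A. Pe{\l}czy\'nski,
\textit{On a class of $B_0$-spaces}, Bull.\ Acad.\ Polon.\ Sci.\ Cl.\ III \textbf{5} (1957), 375--377.

\bibitem{DP} D. Dragi\v{c}evi\'c and M. Pituk,
\textit{Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics}, arXiv:2610.08426 (2026).

\bibitem{Dug} J. Dugundji, \textit{An extension of Tietze's theorem}, Pacific J. Math.\ \textbf{1} (1951), 353--367.

\bibitem{Eid} M. Eidelheit, \textit{Zur Theorie der Systeme linearer Gleichungen}, Studia Math.\ \textbf{6} (1936), 139--148.

\bibitem{Klee} V. L. Klee, \textit{Some topological properties of convex sets}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{78} (1955), 30--45.

\bibitem{Kri} W. Krieger, \textit{On the subsystems of topological Markov chains}, Ergodic Theory Dynam.\ Systems \textbf{2} (1982), 195--202.

\bibitem{LM} K. Lee and C. A. Morales Rojas,
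\textit{Topological stability, L-shadowing and generalized hyperbolicity}, Tunis.\ J. Math.\ \textbf{6} (2024), no.\ 3, 549--570.

\bibitem{MTST} A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos,
\textit{On generalized hyperbolicity, stability, and shadowing for linear operators}, arXiv:2608.17021 (2026).

\bibitem{RSS} D. Repov\v{s}, P. V. Semenov and E. V. \v{S}\v{c}epin,
\textit{On zero-dimensional Milutin maps and Michael selection theorems}, Topology Appl.\ \textbf{54} (1993), 77--83.

\bibitem{RR} J.-P. Rosay and W. Rudin, \textit{Arakelian's approximation theorem}, Amer.\ Math.\ Monthly \textbf{96} (1989), 432--434.

\bibitem{Wal78} P. Walters, \textit{On the pseudo-orbit tracing property and its relationship to stability},
Lecture Notes in Math., 668, Springer-Verlag, Berlin, 1978, pp.\ 231--244.

\bibitem{WW} X. Wu and G. Wang, \textit{Shadowing and metric expansivity on Fr\'echet spaces}, arXiv:2607.28705 (2026).

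\end{thebibliography}

\end{document}
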